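\documentclass{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}
\title[Curvature growth of shrinking Ricci solitons]
{Curvature growth of shrinking Ricci solitons by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short pointwise proof of the theorem of Munteanu and M.-T. Wang
that a gradient shrinker with bounded Ricci curvature has curvature tensor of
polynomial growth. The same argument gives a gap theorem with a constant
independent of the dimension.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to show, by elementary means, how the Ricci curvature
of a gradient shrinking Ricci soliton controls its full curvature tensor.
Munteanu and M.-T. Wang \cite{MW} proved that if the former is bounded, then
the latter has polynomial growth. Their proof has two stages. A long series of
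integrations by parts gives weighted $L^p$ bounds on the curvature. Moser
iteration then makes these bounds pointwise. The second stage uses a uniform
Sobolev inequality on unit balls, which rests on a volume lower bound coming
from the logarithmic Sobolev inequality.

This method was later developed by Munteanu and J. Wang \cite{MJW2} for
shrinkers whose Ricci curvature tends to zero, and by Kotschwar, Munteanu and
J. Wang \cite{KMW} for general Ricci flows. Hsu \cite{H} reproved the estimate
of \cite{KMW} by De Giorgi iteration. Other arguments show that the curvature
is even bounded if the dimension is four \cite{MJW1}, or if the injectivity
radius has a positive lower bound \cite{Ch}. For the general statement, all
the proofs we know of go through $L^p$ estimates and an iteration. The proof
below uses only the first and second derivative tests at a maximum point.

Recall that a gradient shrinking Ricci soliton, or shrinker, is a complete
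connected Riemannian manifold $(M^n,g)$ with a smooth function $f$ satisfying
\begin{equation}\label{soliton}
R_{ij}+f_{ij}=\frac12 g_{ij}.
\end{equation}
As usual, a constant is added to $f$ so that $|\nabla f|^2+R=f$, where $R$ is
the scalar curvature. We write $Rc$ and $Rm$ for the Ricci and Riemann
tensors, with $|Rc|^2=\sum R_{ij}^2$ and $|Rm|^2=\sum R_{ijkl}^2$, and $r(x)$
for the distance to a fixed point. The following is the main theorem of
\cite{MW}, with additional information on the exponent.

\begin{theorem}\label{main}
If a gradient shrinking Ricci soliton $(M,g,f)$ satisfies $|Rc|\leq K$ for
some $K>0$, then there are constants $C,a>0$ such that
\begin{equation*}
|Rm|(x)\leq C\,(r(x)+1)^{a}\qquad\text{for all }x\in M.
\end{equation*}
One can take $a=cK$, where $c$ is an absolute constant.
\end{theorem}

When $K$ is small, the proof shows that the curvature vanishes.

\begin{corollary}\label{gap}
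There is an absolute constant $\delta>0$ such that, in every dimension, the
only shrinker with $|Rc|\leq\delta$ is the Gaussian soliton
$\left(\mathbb{R}^n,dx^2,\frac14|x|^2\right)$.
\end{corollary}

In \cite{MW} this is proved with an explicit threshold that tends to zero as
$n\to\infty$. Chan and Zhang \cite{ChZ} have recently obtained a local
version, also with a threshold depending on $n$.

The ingredients of the proof have the following sources. The formula for the
derivative of $Rm$ along $\nabla f$ is the pointwise form of a computation
made under the integral sign in \cite{MW}. Lemma~\ref{bernstein} is a
derivative estimate of Bernstein--Shi type \cite{S}; see \cite{D} for such
estimates on solitons. The closest earlier idea is in the backward
pseudolocality theorem of Bamler and Zhang \cite[Section 6]{BZ}, see also
B. Wang \cite{W}. They use the linearity of the equation for $Rc$ to show that,
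along a Ricci flow with bounded scalar curvature, $\partial_tRm$ is smaller at
the curvature scale than scaling alone would predict. What we add is the
observation that on a shrinker an estimate of this kind is needed at a single
point, and that one function of $f$ can serve at once as the weight, the
cut-off and the curvature scale.

\section{Proof of the growth estimate}

Here is the plan. The derivative of $Rm$ along $\nabla f$ is controlled by
$\nabla^2Rc$. Since $Rc$ is a bounded solution of a linear elliptic equation,
we can show that $|\nabla^2Rc|\leq cK|Rm|$ at a point where a cut-off version
of $(f+1)^{-2b}|Rm|$ has a large maximum. At such a point the logarithmic
derivative of $|Rm|$ along $\nabla f$ is therefore at most $cK$. By the first
derivative test it is also at least $2b|\nabla f|^2/(f+1)$. For large $b$,
this confines the point to a fixed compact set.

We set $\Delta_f=\Delta-\nabla f\cdot\nabla$. The letter $c$ denotes positive
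absolute constants, which may change from line to line. We write $S*T$ for a
linear combination, with coefficients independent of $n$, of contractions of
$S\otimes T$ in which indices of $S$ are paired only with indices of $T$. By
the Cauchy--Schwarz inequality, each such contraction has norm at most
$|S||T|$.

We use two sets of standard facts, valid on every shrinker. The first consists
of the identities (see \cite{ENM,PW})
\begin{gather}
\Delta_ff=\frac n2-f,\qquad
\nabla_lR_{ijkl}=R_{ijkl}f_l=\nabla_jR_{ik}-\nabla_iR_{jk},\label{id1}\\
\Delta_fRc=Rc+Rm*Rc,\qquad \Delta_fRm=Rm+Rm*Rm.\label{id2}
\end{gather}
The second concerns the potential. Since $R\geq0$ by \cite{C}, we have
$0\leq|\nabla f|^2\leq f$. By \cite{CZ}, in the form of \cite[Lemma 2.1]{HM},
$f$ has a minimum point $x_0$, and
\begin{equation}\label{potential}
\frac14\left(d(x_0,x)-5n\right)_+^2\leq f(x)\leq
\frac14\left(d(x_0,x)+\sqrt{2n}\right)^2.
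\end{equation}
In particular, the sublevel sets of $f$ are compact.

For the rest of this section we assume that $|Rc|\leq K$, with $K>0$.

\begin{lemma}\label{formulas}
Wherever $Rm\neq0$,
\begin{equation}\label{transport}
\nabla f\cdot\nabla|Rm|\leq4|\nabla^2Rc|+(2K-1)|Rm|.
\end{equation}
Moreover, for $T=Rc$ or $T=Rm$ and any $k\geq0$, on all of $M$,
\begin{equation}\label{elliptic}
\Delta_f\nabla^kT=\Big(1+\frac k2\Big)\nabla^kT
+\sum_{j=0}^k\nabla^jRm*\nabla^{k-j}T.
\end{equation}
\end{lemma}

Proof. The second Bianchi identity and \eqref{soliton} give
\begin{align*}
f_h\nabla_hR_{ijkl}&=f_h\nabla_lR_{ijkh}-f_h\nabla_kR_{ijlh}\\
&=\nabla_l(R_{ijkh}f_h)-\nabla_k(R_{ijlh}f_h)
+R_{ijkh}R_{hl}-R_{ijlh}R_{hk}-R_{ijkl}.
\end{align*}
In the last line, each of the first two terms has norm at most
$2|\nabla^2Rc|$ by \eqref{id1}, and each of the next two has norm at most
$K|Rm|$. Taking the inner product with $Rm/|Rm|$ proves \eqref{transport}.

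For a tensor $S$, let $\mathcal{R}_{ij}$ be the curvature endomorphism
$[\nabla_i,\nabla_j]$ acting on the indices of $S$. The Ricci identities give
\begin{align*}
\Delta\nabla_jS&=\nabla_j\Delta S+R_{ij}\nabla_iS
+(\nabla_i\mathcal{R}_{ij})S+2\mathcal{R}_{ij}\nabla_iS,\\
f_i\nabla_i\nabla_jS&=\nabla_j(f_i\nabla_iS)-f_{ij}\nabla_iS
+f_i\mathcal{R}_{ij}S.
\end{align*}
By \eqref{id1}, $\nabla_i\mathcal{R}_{ij}=f_i\mathcal{R}_{ij}$. Subtracting
and using \eqref{soliton}, we get
\begin{equation*}
\Delta_f\nabla S=\nabla\Delta_fS+\frac12\nabla S+Rm*\nabla S.
\end{equation*}
Now \eqref{elliptic} follows from \eqref{id2} by induction on $k$.
$\blacksquare$

\medskip

The point of the next estimate is that its constant does not depend on the
cut-off function.

\begin{lemma}\label{bernstein}
Let $\phi$ be a smooth function on $M$ such that $D=\{\phi\geq0\}$ is compact
and
\begin{equation*}
|\nabla\phi|\leq1,\qquad\phi\,\Delta_f\phi\geq-1,\qquad\phi^2|Rm|\leq1
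\qquad\text{on }D.
\end{equation*}
Then $\phi^2|\nabla^2Rc|\leq cK$ on $D$.
\end{lemma}

Proof. On $D$, define
\begin{equation*}
u_k:=\phi^{2k+4}|\nabla^kRm|^2+K^{-2}\phi^{2k}|\nabla^kRc|^2.
\end{equation*}
By hypothesis $u_0\leq2$, and it suffices to prove that $u_2\leq c$.

Let $S$ be a tensor and $m\geq0$ an integer. On $\{\phi>0\}$ we have
$\Delta_f\phi^{2m}\geq-2m\phi^{2m-2}$ and
\begin{equation*}
2\left|\nabla\phi^{2m}\cdot\nabla|S|^2\right|
\leq8m\phi^{2m-1}|S||\nabla S|
\leq\phi^{2m}|\nabla S|^2+16m^2\phi^{2m-2}|S|^2.
\end{equation*}
Since $\Delta_f|S|^2=2|\nabla S|^2+2\langle S,\Delta_fS\rangle$, it follows
that
\begin{equation*}
\phi^2\Delta_f\left(\phi^{2m}|S|^2\right)\geq
\phi^{2m+2}\left(|\nabla S|^2+2\langle S,\Delta_fS\rangle\right)
-18m^2\phi^{2m}|S|^2.
\end{equation*}
Apply this to $S=\nabla^kRm$ with $m=k+2$ and to $S=K^{-1}\nabla^kRc$ with
$m=k$, and add. Use \eqref{elliptic}, whose first term contributes with a
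favorable sign, together with
$\phi^{j+2}|\nabla^jRm|\leq\sqrt{u_j}$ and
$K^{-1}\phi^{j}|\nabla^jRc|\leq\sqrt{u_j}$. The result is
\begin{equation}\label{uk}
\phi^2\Delta_fu_k\geq u_{k+1}-cu_k-c\sum_{j=0}^k\sqrt{u_j\,u_{k-j}\,u_k},
\qquad k=0,1,2.
\end{equation}

Let $k\in\{1,2\}$, and suppose that $u_j\leq c$ on $D$ for all $j<k$. By
\eqref{uk} there is an absolute constant $A>0$ such that, on $\{\phi>0\}$,
\begin{equation*}
\phi^2\Delta_fu_k\geq-A(u_k+1),\qquad\phi^2\Delta_fu_{k-1}\geq u_k-A.
\end{equation*}
Thus $v:=u_k+(A+1)u_{k-1}$ satisfies
\begin{equation*}
\phi^2\Delta_fv\geq u_k-A(A+2).
\end{equation*}
Consider a maximum point of $v$ on $D$. If $\phi=0$ there, then $u_k=0$ there.
Otherwise the point is interior, so $\Delta_fv\leq0$ and $u_k\leq A(A+2)$
there. In both cases $\max_Dv\leq c$, and hence $u_k\leq c$ on $D$. Taking
$k=1$ and then $k=2$ proves the lemma. $\blacksquare$

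\medskip

\textit{Proof of Theorem \ref{main}.}
Let $b>0$ and $h:=(f+1)^{-b}$. Since $0\leq|\nabla f|^2\leq f$ and $h$ is a
convex function of $f$,
\begin{equation}\label{h}
0<h\leq1,\qquad|\nabla h|\leq b,\qquad
\Delta_fh\geq-b(f+1)^{-b-1}\Big(\frac n2-f\Big)\geq-nb.
\end{equation}
For small $\varepsilon>0$ the set $D=\{h\geq\varepsilon\}$ is nonempty and
compact. Let
\begin{equation*}
\Lambda:=\max_D\,(h-\varepsilon)^2|Rm|,
\end{equation*}
and let $y\in D$ be a point where this maximum is attained.

Suppose that $\Lambda>b^2+nb$. By \eqref{h}, the function
$\phi:=(h-\varepsilon)/\sqrt{\Lambda}$ satisfies the hypotheses of
Lemma~\ref{bernstein}. Since $\phi^2|Rm|=1$ at $y$, the lemma gives
$|\nabla^2Rc|\leq cK|Rm|$ at $y$. By \eqref{transport}, there is then an
absolute constant $c_0>0$ such that
\begin{equation*}
\nabla f\cdot\nabla\log|Rm|\leq c_0K-1\qquad\text{at }y.
\end{equation*}
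On the other hand, $h-\varepsilon$ and $|Rm|$ are positive at $y$, so $y$ is a
critical point of $2\log(h-\varepsilon)+\log|Rm|$. Therefore, at $y$,
\begin{equation*}
\nabla f\cdot\nabla\log|Rm|=-\frac{2\,\nabla f\cdot\nabla h}{h-\varepsilon}
=\frac{2bh}{h-\varepsilon}\,\frac{|\nabla f|^2}{f+1}
\geq2b\,\frac{|\nabla f|^2}{f+1}.
\end{equation*}
We have shown that, for every $b>0$ and all small $\varepsilon>0$,
\begin{equation}\label{alternative}
\text{either}\quad\Lambda\leq b^2+nb,\qquad\text{or}\quad
2b\,\frac{|\nabla f|^2}{f+1}\leq c_0K-1\ \text{ at }y.
\end{equation}

Now choose $b=c_0K$. In the second case of \eqref{alternative} we have
$2(f-R)=2|\nabla f|^2\leq f+1$ at $y$. As $R\leq\sqrt n\,K$, the point $y$
lies in the compact set
\begin{equation*}
\Omega:=\left\{f\leq2\sqrt n\,K+1\right\},
\end{equation*}
and $\Lambda\leq|Rm|(y)\leq\max_\Omega|Rm|$. So in both cases
\begin{equation*}
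\Lambda\leq C_0:=b^2+nb+\max_\Omega|Rm|,
\end{equation*}
which is independent of $\varepsilon$. Letting $\varepsilon\to0$ yields
\begin{equation*}
|Rm|\leq C_0\,(f+1)^{2c_0K}\qquad\text{on }M.
\end{equation*}
By \eqref{potential}, the theorem holds with $a=4c_0K$. $\blacksquare$

\section{A gap theorem}

The alternative \eqref{alternative} holds for every $b>0$, with the same
constant $c_0$. The gap theorem comes from letting $b$ tend to zero.

\medskip

\textit{Proof of Corollary \ref{gap}.}
Take $K=\delta:=1/(2c_0)$. Then $c_0K-1<0$, so the second case of
\eqref{alternative} cannot occur. Letting $\varepsilon\to0$ in the first case,
we find that
\begin{equation*}
|Rm|\leq(b^2+nb)(f+1)^{2b}\qquad\text{on }M,\text{ for every }b>0.
\end{equation*}
Letting $b\to0$ shows that $M$ is flat. Hence $f_{ij}=\frac12g_{ij}$, and
$f=|\nabla f|^2$ vanishes at the minimum point $x_0$. It follows that
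$f(\gamma(t))=t^2/4$ along every unit speed geodesic $\gamma$ starting at
$x_0$. Thus $f=\frac14d(x_0,\cdot)^2$ and all these geodesics are minimizing.
The exponential map at $x_0$ is then a diffeomorphism, and by flatness it is
an isometry. $\blacksquare$

\end{document}
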